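\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}
\newtheorem{ques}[prop]{Question}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Ehr}{{\rm Ehr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\hgt}{{\rm ht}}
\newenvironment{pf}{\noindent{\em Proof.}}{\hfill$\Box$\medskip}

\title{\bf Fixed Polytopes, Systems of Parameters \\
and Positivity of Equivariant \\ Ehrhart Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equivariant $H^*$-series of a lattice polytope need not be effective,
even when it is a polynomial. We show that, for a symmetry of prime order
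$\ell$, it becomes an effective polynomial after multiplication by
$(1+t+\cdots+t^{\ell-1})^{\max(p-q,0)}$, where $p$ and $q$ are the
multiplicities of the eigenvalues $1$ and $e^{2\pi i/\ell}$. This exponent
is best possible. For $\ell=2$ we obtain the coefficientwise inequality,
conjectured by Clarke, between the $h^*$-polynomials of a polytope and of its
fixed polytope. The theorem also holds for rational polytopes, and therefore
gives an inequality for the fixed polytope of any finite solvable group.
\end{abstract}

\section{Introduction}

In what follows $M$ is a free abelian group of rank $n$ with a nonzero
homomorphism $\hgt: M \rightarrow \Z$, called the {\em height}. The letter
$P$ stands for a rational convex polytope of dimension $n-1$ in the
hyperplane $\{\hgt =1\}$ of $M_{\R}$. A {\em denominator} of $P$ is any
positive integer $d$ such that the vertices of $dP$ lie in $M$. If $d=1$ is
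allowed, then $P$ is a {\em lattice polytope}. A {\em symmetry} of $P$ is an
automorphism of $M$ which preserves $P$, and hence the height. For two
polynomials, $f \leq g$ means that $g-f$ has nonnegative coefficients. We
write $a_+ := \max(a,0)$ and $[\ell]_t := 1+t+\cdots+t^{\ell-1}$.

Once a denominator $d$ has been chosen, the Ehrhart series of $P$ takes the
form
\[ \Ehr_P(t) := \sum_{k \geq 0} \#(kP \cap M)\, t^k =
\frac{h^*_P(t)}{(1-t^d)^n}, \]
where $h^*_P$ is a polynomial with nonnegative integer coefficients
\cite{stanley80}. Let a finite group $G$ act by symmetries of $P$. Denote by
$\rho$ the representation $M_{\C}$, and by $\chi_{kP}$ the permutation
character of $kP \cap M$. For $d=1$, Stapledon \cite{stapledon11} introduced
the {\em equivariant $H^*$-series}
\begin{equation}
\varphi_P(t) := \det(1 - t^d \rho) \sum_{k \geq 0} \chi_{kP}\, t^k .
\label{phi}
\end{equation}
We use the same formula for every $d$. The coefficients of $\varphi_P$ are
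virtual characters of $G$, and we write $\varphi_P(t;g)$ for the value at
$g \in G$. Thus $\varphi_P(t;1) = h^*_P(t)$. A series is {\em effective} if
all its coefficients are characters of representations.

Stapledon \cite{stapledon11,stapledon23} conjectured that, for a lattice
polytope, $\varphi_P$ is effective as soon as it is a polynomial. Groups of
order two were studied in \cite{chk}, and Clarke \cite{clarke} has recently
found counterexamples for such a group. This raises the question of how much
of the expected positivity remains true.

Let $\sigma$ be an involution of a lattice polytope $P$, whose eigenvalues
$1$ and $-1$ have multiplicities $p$ and $q$. The {\em fixed polytope}
$P^{\sigma} := \{ x \in P \mid \sigma x = x \}$ has dimension $p-1$ and
denominator $2$. If $H(t) := (1-t^2)^p\, \Ehr_{P^{\sigma}}(t)$, then
$\varphi_P(t;\sigma) = (1+t)^{q-p} H(t)$. Effectiveness would imply that this
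series is bounded coefficientwise by $h^*_P$. Clarke
(\cite{clarke}, Conjecture 8.5) conjectured that a coefficientwise inequality
between $H$ and $h_P^*$, weaker than effectiveness, holds for every $P$. We
formulate the inequality with the smallest powers of $1+t$ which clear the
denominator. The versions obtained by multiplying both sides by further powers
of $1+t$ follow from this one.

\begin{conj}
For every lattice polytope $P$ with an involution $\sigma$, one has
\[ (1+t)^{(q-p)_+}\, H(t) \;\leq\; (1+t)^{(p-q)_+}\, h^*_P(t). \]
\label{conj}
\end{conj}

\begin{rem}
{\rm For $p \leq q$ this follows from \cite{clarke}, where $\varphi_P$ is
shown to be effective in that range. A weaker inequality for arbitrary $p$
and $q$ is proved in \cite{clarke}, Proposition 8.2.}
\end{rem}

We shall prove Conjecture \ref{conj} as a special case of the following
statement (Theorem \ref{main}). {\em If $G$ has prime order $\ell$, and if
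$\rho$ contains the trivial character $p$ times and each nontrivial character
$q$ times, then
\[ [\ell]_{t^d}^{\,(p-q)_+}\, \varphi_P(t) \]
is an effective polynomial.} No assumption is made on the polynomiality of
$\varphi_P$.

The proof consists in dividing the Ehrhart ring by a system of parameters made
of eigenvectors. This method goes back to Stanley \cite{stanley87cs} and Adin
\cite{adin} for face rings, and it was applied to Ehrhart rings by Stapledon
\cite{stapledon23}. The closest result to ours is Clarke's criterion
\cite{clarke} for the existence of a {\em linear} system of parameters of type
$\rho$ when $\ell =2$. We allow some of the invariant parameters to have a
higher degree, and we bound their number. For odd $\ell$ the loci which have
to be controlled are no longer fixed loci of automorphisms. Their dimensions
are estimated by means of Chebotarev's theorem on roots of unity.

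The paper is organized as follows. Section 2 contains two examples. In
Section 3, we collect the facts about graded rings which we need. The
dimension estimate is proved in Section 4. In Section 5, we prove the main
theorem, show that its exponent is optimal, and refine it for involutions in
terms of the faces of $P$. Section 6 gives applications to nested polytopes
and to solvable groups. The other conjecture of \cite{clarke}, which concerns
the dilates of $P$, is not treated here.

\section{Involutions and the failure of effectiveness}

In this section $G = \{1,\sigma\}$, and $\chi$ is the sign character.

Let $P$ be the unit square, and let $\sigma$ be the reflection which exchanges
two opposite edges and preserves the other two. Then $p=2$, $q=1$,
$h^*_P = 1+t$ and $H = 1+t^2$, so that
\[ \varphi_P(t;\sigma) = \frac{1+t^2}{1+t} \]
is not a polynomial (cf. \cite{clarke}, \S 2). The Ehrhart ring is
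\[ R = \C[x_1,x_2,y_1,y_2]/(x_1y_2 - x_2y_1), \]
and $\sigma$ exchanges the indices $1$ and $2$. All invariant linear forms
vanish on the plane $x_1+x_2 = y_1+y_2=0$, which lies in ${\rm Spec}\,R$.
Hence two invariant linear forms and one anti-invariant linear form never
make a system of parameters. However, it is enough to raise the degree of one
invariant parameter. The elements
\[ x_1+x_2, \;\;\; y_1-y_2, \;\;\; y_1y_2 - x_1x_2 \]
give the quotient $\C[x_1,y_1]/(x_1y_1,\, x_1^2+y_1^2)$, whose graded
character is
\[ 1 + (1+\chi)\,t + t^2 = (1+t)\,\varphi_P(t). \]

The same factor is useful when there is no pole to be removed. The first
counterexample in \cite{clarke} has $p=4$, $q=3$ and
\[ \varphi_P(t) = (1+t^2+t^4) + (t-t^2+t^3)\,\chi . \]
This polynomial is not effective, whereas
\[ (1+t)\,\varphi_P(t) = (1+t+t^2+t^3+t^4+t^5) + (t+t^4)\,\chi \]
is.

\begin{ques}
How many of the invariant parameters must be taken of higher degree? Is there
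a bound for this number which depends only on $\rho$ and agrees with the
possible order of the poles of $\varphi_P$?
\label{question}
\end{ques}

The answer will be given in Section 5.

\section{Graded rings and systems of parameters}

Let $P$ have denominator $d$, and put $A := dP \cap M$. By a
{\em subdivision} of $P$ we mean a polyhedral subdivision $\cS$ all of whose
vertices lie in $\frac{1}{d}A$.

\begin{dfn}
{\rm The ring $R(\cS)$ is the $\C$-vector space with basis $x^u$, where $u$
runs over $M \cap \R_{\geq 0}P$. The product $x^u x^{u'}$ is $x^{u+u'}$ if
$u$ and $u'$ lie in the cone over a common cell of $\cS$, and is $0$
otherwise. The degree of $x^u$ is $\hgt(u)$. For the trivial subdivision we
get the {\em Ehrhart ring} $R(P)$.}
\end{dfn}

We use the following theorem of Hochster \cite{hochster} for $R(P)$, together
with its extension to subdivisions (\cite{stanley87}, Lemma 4.6). Nontrivial
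subdivisions will be needed only for Theorem \ref{monotone}.

\begin{theo}
$R(\cS)$ is a finitely generated Cohen-Macaulay algebra of dimension $n$.
\label{cm}
\end{theo}

Let $X(\cS)$ be the set of closed points of ${\rm Spec}\,R(\cS)$. The grading
defines an action of $\C^*$ on it. The only fixed point of this action, at
which all homogeneous elements of positive degree vanish, is called the
{\em vertex}.

\begin{dfn}
{\rm For a subset $F \subset A$, we denote by $T_F \subset \C^A$ the set of
all points $z = (z_v)_{v \in A}$ of the form
\[ z_v = \tau(v) \;\; \mbox{for $v \in F$}, \;\;\;\;\;\;
z_v = 0 \;\; \mbox{for $v \not\in F$}, \]
where $\tau \in \Hom(M,\C^*)$.}
\end{dfn}

\begin{prop}
The functions $x^v$ $(v \in A)$ define a finite morphism
$\pi : X(\cS) \rightarrow \C^A$. The fiber over $0$ is the vertex, and the
image is contained in the union of the sets $T_F$.
\label{finite}
\end{prop}

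\begin{pf}
The cone over each cell is generated by elements of $A$. So every $x^u$ with
$u \neq 0$ has a power which is a nonempty product of elements $x^v$
$(v \in A)$. This proves the first two claims. Given $\xi \in X(\cS)$, let $F$
be the set of all $v \in A$ with $x^v(\xi) \neq 0$. The product of these $x^v$
is nonzero, so $F$ lies in the cone over a single cell. Therefore
$u \mapsto x^u(\xi)$ is a homomorphism from the monoid generated by $F$ to
$\C^*$. It extends to the group generated by $F$, and then to $M$, because
$\C^*$ is divisible. Thus $\pi(\xi) \in T_F$.
\end{pf}

The next criterion is of a well-known type (cf. \cite{es}). We include the
short proof.

\begin{prop}
Let $W_1, \ldots, W_n$ be linear subspaces of $R(\cS)$, each contained in a
homogeneous component of positive degree. Assume that, for every
$I \subset \{1,\ldots,n\}$, the common zero set in $X(\cS)$ of the spaces
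$W_i$ $(i \in I)$ has dimension at most $n - |I|$. Then a general element
$(\theta_1,\ldots,\theta_n)$ of $W := W_1 \times \cdots \times W_n$ is a
homogeneous system of parameters.
\label{select}
\end{prop}

\begin{pf}
Let $Y_I$ be the set of all points $\xi$, different from the vertex, such that
$W_i$ vanishes at $\xi$ exactly for $i \in I$. The sets $Y_I$ are locally
closed and $\C^*$-invariant, and they cover the complement of the vertex. Put
\[ Z_I := \{ (\xi,\theta) \in Y_I \times W \mid
\theta_1(\xi) = \cdots = \theta_n(\xi) = 0 \}. \]
The fiber of $Z_I$ over a point of $Y_I$ is a linear subspace of codimension
$n-|I|$ in $W$. Hence $\dim Z_I \leq \dim W$. Every nonempty fiber of the
projection $Z_I \rightarrow W$ is a union of one-dimensional $\C^*$-orbits, so
the image of this projection has dimension less than $\dim W$. A general
$\theta$ lies in none of these finitely many images, and its components vanish
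simultaneously only at the vertex.
\end{pf}

\section{Zero sets of eigenforms}

In Sections 4 and 5, $G = \langle \sigma \rangle$ is a group of prime order
$\ell$ acting by symmetries of $P$, and $\zeta := e^{2\pi i/\ell}$. The action
is allowed to be trivial. The space $M_{\Q}$ is the direct sum of its fixed
part, of dimension $p$, and of the kernel of
$1+\sigma+\cdots+\sigma^{\ell-1}$. The latter is a vector space over
$\Q(\zeta)$, with $\zeta$ acting as $\sigma$. Its dimension over this field is
denoted by $q$. So each nontrivial character occurs $q$ times in $\rho$, and
\[ n = p + (\ell-1)\,q . \]

Let $\cS$ be a $G$-invariant subdivision. Then $G$ acts on $R(\cS)$ by
$\sigma x^u = x^{\sigma u}$. For $j \in \Z/\ell\Z$, the $\zeta^j$-eigenspace
$V_j$ of $\sigma$ in the component $R(\cS)_d$ is spanned by the elements
\[ \sum_{i \in \Z/\ell\Z} \zeta^{-ij}\, x^{\sigma^i v}
\;\;\;\;\;\; (v \in A). \]

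\begin{dfn}
{\rm For a subset $\Psi \subset \Z/\ell\Z$, let $X_{\Psi} \subset X(\cS)$ be
the common zero set of the spaces $V_j$ with $j \not\in \Psi$. In other words,
$X_{\Psi} = \pi^{-1}(L_{\Psi})$, where $L_{\Psi} \subset \C^A$ is defined by
the equations
\begin{equation}
\sum_{i \in \Z/\ell\Z} \zeta^{-ij}\, z_{\sigma^i v} = 0
\;\;\;\;\;\; (v \in A,\; j \not\in \Psi).
\label{equations}
\end{equation}
In particular, $X_{\emptyset}$ is the vertex.}
\end{dfn}

The primality of $\ell$ enters through the following classical result (see
\cite{sl} or \cite{tao}).

\begin{theo}
{\rm (Chebotarev)} If $\ell$ is prime, then every square submatrix of
$(\zeta^{ij})_{i,j \in \Z/\ell\Z}$ is invertible.
\label{chebotarev}
\end{theo}

\begin{theo}
If $\Psi$ has $r \geq 1$ elements, then
\[ \dim X_{\Psi} \leq p + (r-1)\,q . \]
\label{estimate}
\end{theo}

\begin{pf}
By \ref{finite}, it suffices to prove the same bound for
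$\dim (T_F \cap L_{\Psi})$, where $F$ is any nonempty subset of $A$. The set
$F$ need not be $G$-invariant. Let $M'$ be the subgroup of $M$ generated by
$\bigcup_i \sigma^i F$. It is $G$-invariant, and its multiplicities $p'$ and
$q'$ satisfy $p' \leq p$ and $q' \leq q$. The torus $T' := \Hom(M',\C^*)$ has
dimension $p' + (\ell-1)q'$ and maps onto $T_F$. Let $Z \subset T'$ be the
preimage of $T_F \cap L_{\Psi}$. We shall show that
$\dim Z \leq p' + (r-1)q'$.

The set $F$ generates $M'_{\Q}$ as a $\Q[G]$-module. So the vectors
$\sigma v - v$ $(v \in F)$ span the $\Q(\zeta)$-vector space
$(\sigma -1)M'_{\Q}$, and we can choose $v_1, \ldots, v_{q'} \in F$ such that
the vectors $\sigma v_k - v_k$ form a basis of it. Since
$\zeta -1, \ldots, \zeta^{\ell-1} -1$ are linearly independent over $\Q$, the
$(\ell-1)q'$ vectors
\[ \sigma^i v_k - v_k \;\;\;\;\;\; (1 \leq i \leq \ell -1,\;
1 \leq k \leq q') \]
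are linearly independent over $\Q$. Let $U \subset {\bf P}^{\ell-1}$ be the
torus on which all coordinates are nonzero. It follows that the homomorphism
\[ \beta : T' \rightarrow U^{q'}, \;\;\;\;
\beta(\tau)_k := [\, \tau(v_k) : \tau(\sigma v_k) : \cdots :
\tau(\sigma^{\ell-1} v_k) \,], \]
has a kernel of dimension $p'$.

Fix $k$, and put $S_k := \{ i \in \Z/\ell\Z \mid \sigma^i v_k \in F \}$. This
set contains $0$. By (\ref{equations}), if $\tau \in Z$, then the homogeneous
coordinates $y_i$ of $\beta(\tau)_k$ satisfy the $\ell - r$ linear equations
\begin{equation}
\sum_{i \in S_k} \zeta^{-ij}\, y_i = 0 \;\;\;\;\;\; (j \not\in \Psi).
\label{truncated}
\end{equation}
By Theorem \ref{chebotarev}, this system has rank $\min(|S_k|, \ell - r)$. If
$|S_k| \leq \ell - r$, it forces $y_0 = 0$, and $Z$ is empty. Otherwise its
rank is $\ell - r$, and it defines a linear subspace of dimension $r-1$ in
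${\bf P}^{\ell-1}$. Thus $\beta(Z)$ is contained in a product of $q'$ varieties
of dimension at most $r-1$. As the fibers of $\beta$ have dimension $p'$, we
obtain
\[ \dim (T_F \cap L_{\Psi}) \leq \dim Z \leq p' + (r-1)\,q' \leq
p + (r-1)\,q. \]
\end{pf}

If $0 \in \Psi$, the bound in \ref{estimate} equals the total multiplicity in
$\rho$ of the eigenvalues $\zeta^j$ $(j \in \Psi)$. If $0 \not\in \Psi$, this
multiplicity is $rq$, and the dimension of $X_{\Psi}$ may be larger. We
measure the excess as follows.

\begin{dfn}
{\rm The number
\[ \delta(\cS) := \max_{0 \not\in \Psi}\,
\left( \dim X_{\Psi} - q\,|\Psi| \right) \]
is called the {\em defect} of $\cS$. For the trivial subdivision it is denoted
by $\delta(P)$.}
\end{dfn}

The empty set contributes $0$ to the maximum. So \ref{estimate} gives:

\begin{coro}
$0 \leq \delta(\cS) \leq (p-q)_+$.
\label{defect}
\end{coro}

\section{Positivity for symmetries of prime order}

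\begin{dfn}
{\rm Let $0 \leq e \leq p$. A homogeneous system of parameters of $R(\cS)$ is
{\em of type $e$} if it consists of $p-e$ elements of $V_0$, of $q$ elements
of each $V_j$ with $j \neq 0$, and of $e$ invariant elements of degree
$\ell d$.}
\end{dfn}

Together with \ref{defect}, the next statement answers Question
\ref{question}.

\begin{prop}
Let $0 \leq e \leq p$. A system of parameters of type $e$ exists if and only
if $e \geq \delta(\cS)$.
\label{existence}
\end{prop}

\begin{pf}
Suppose that such a system exists, and let $0 \not\in \Psi$. Apart from at
most $q|\Psi| + e$ of them, the parameters vanish identically on $X_{\Psi}$.
The remaining ones cut $X_{\Psi}$ down to the vertex, which lies on every
component of $X_{\Psi}$. Hence $\dim X_{\Psi} \leq q|\Psi| + e$.

Conversely, let $e \geq \delta(\cS)$. We apply \ref{select} to the list
$W_1, \ldots, W_n$ which consists of $p-e$ copies of $V_0$, of $q$ copies of
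each $V_j$ with $j \neq 0$, and of $e$ copies of $N := R(\cS)_{\ell d}^G$.

The space $N$ vanishes only at the vertex. Indeed, for any other point $\xi$
there is, by \ref{finite}, an element $f \in R(\cS)_d$ which vanishes at no
point of the orbit of $\xi$. Then $\prod_i \sigma^i f$ belongs to $N$ and does
not vanish at $\xi$. So the condition in \ref{select} holds for every $I$
which contains a copy of $N$.

Assume that $I$ contains no copy of $N$. Let $\Psi$ be the set of all $j$ such
that $I$ contains no copy of $V_j$, and put $r := |\Psi|$. The zero set in
question is $X_{\Psi}$. If $0 \in \Psi$, then, by \ref{estimate},
\[ n - |I| \geq e + (p-e) + (r-1)\,q \geq \dim X_{\Psi}. \]
If $0 \not\in \Psi$, then, by the definition of the defect,
\[ n - |I| \geq e + rq \geq \dim X_{\Psi}. \]
This verifies the condition in all cases.
\end{pf}

\begin{prop}
If $\theta = (\theta_1, \ldots, \theta_n)$ is a system of parameters of type
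$e$, then the graded character of the finite-dimensional $G$-module
$R(\cS)/(\theta)$ equals $[\ell]_{t^d}^{\,e}\, \varphi_P(t)$.
\label{character}
\end{prop}

\begin{pf}
Let $\chi$ be the character with $\chi(\sigma) = \zeta$. The graded character
of $R(\cS)$ is $\sum_k \chi_{kP}\,t^k$. By \ref{cm}, $\theta$ is a regular
sequence. Dividing by a nonzerodivisor of degree $m$, on which $G$ acts
through $\chi^j$, multiplies the graded character by $1 - \chi^j t^m$. The
product of these factors is
\[ (1-t^d)^{p-e}\, (1-t^{\ell d})^e \prod_{j \neq 0} (1-\chi^j t^d)^q =
[\ell]_{t^d}^{\,e}\, \det(1-t^d\rho). \]
It remains to use (\ref{phi}).
\end{pf}

Combining \ref{defect}, \ref{existence} and \ref{character}, we obtain our
main result:

\begin{theo}
Let $P$ be a polytope with denominator $d$, and let a group of prime order
$\ell$ act by symmetries of $P$. Then $[\ell]_{t^d}^{\,e}\, \varphi_P(t)$ is an
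effective polynomial for every $e \geq \delta(P)$. In particular, this holds
for $e = (p-q)_+$.
\label{main}
\end{theo}

The fixed polytope $P^{\sigma}$ is the image of $P$ under the projection
$\frac{1}{\ell}\sum_i \sigma^i$. Hence it has dimension $p-1$, and $\ell d$ is
a denominator of it with respect to the fixed lattice $M^{\sigma}$.

\begin{coro}
Put $H(t) := (1-t^{\ell d})^p\, \Ehr_{P^{\sigma}}(t)$. Then
\[ [\ell]_{t^d}^{\,(q-p)_+}\, H(t) \;\leq\;
[\ell]_{t^d}^{\,(p-q)_+}\, h^*_P(t). \]
In particular, Conjecture {\rm \ref{conj}} is true.
\label{inequality}
\end{coro}

\begin{pf}
We have $\chi_{kP}(\sigma) = \#(kP^{\sigma} \cap M)$ and
$\det(1-t^d\sigma) = (1-t^d)^p\, [\ell]_{t^d}^{\,q}$. Therefore
\begin{equation}
\varphi_P(t;\sigma) = [\ell]_{t^d}^{\,q-p}\, H(t).
\label{value}
\end{equation}
The two sides of the inequality are thus the values at $\sigma$ and at $1$ of
the effective polynomial $[\ell]_{t^d}^{\,(p-q)_+}\, \varphi_P(t)$. The
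absolute value of a character never exceeds its degree. Conjecture \ref{conj}
is the case $\ell=2$, $d=1$.
\end{pf}

The exponent $(p-q)_+$ in Theorem \ref{main} cannot be lowered:

\begin{prop}
For every prime $\ell$ and all $p > q \geq 1$, there is a lattice polytope $P$
with a symmetry of order $\ell$ and with these multiplicities, such that
$[\ell]_t^{\,e}\, \varphi_P(t)$ is not effective for $0 \leq e < p-q$.
\end{prop}

\begin{pf}
Let
\[ M := \{ (y,z) \in \Z^{\ell q} \times \Z^{p-q+1} \mid
\textstyle\sum y_i = \sum z_j \}, \;\;\;\; \hgt(y,z) := \sum y_i, \]
and let $P$ be the product of two standard simplices, defined by $y,z \geq 0$
and $\hgt =1$. Let $\sigma$ permute the coordinates $y_i$ in $q$ cycles of
length $\ell$ and fix the coordinates $z_j$. The multiplicities are $p$ and
$q$. The height of every fixed lattice vector is divisible by $\ell$. So $H$
is a nonzero polynomial in $t^{\ell}$ with nonnegative coefficients, and
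$H(\zeta) = H(1) > 0$. By (\ref{value}), for $e < p-q$ the value at $\sigma$
of $[\ell]_t^{\,e}\, \varphi_P(t)$ has a pole at $\zeta$, and hence infinitely
many nonzero coefficients. Its value at the identity is a polynomial. This is
impossible for an effective series.
\end{pf}

For an individual polytope the defect may be much smaller than $(p-q)_+$. In
the case of an involution of a lattice polytope it can be read off from the
faces. Following \cite{clarke}, we call a nonempty face $\Gamma$ of $P$
{\em $\sigma$-odd} if it is $\sigma$-invariant and if every $\sigma$-fixed
element of the group $M_{\Gamma}$ generated by $\Gamma \cap M$ has even
height.

\begin{prop}
Let $\ell =2$ and $d=1$. Then $\delta(P)$ is the maximum of $0$ and of the
numbers $\dim \Gamma^{\sigma} + 1 - q$, where $\Gamma$ runs over the
$\sigma$-odd faces of $P$.
\label{faces}
\end{prop}

\begin{pf}
We have to compute the dimension of $X_{\{1\}}$. The image of the affine toric
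variety $X(P)$ under $\pi$ is the union of $0$ and of the tori
$T_{\Gamma \cap M} \cong \Hom(M_{\Gamma},\C^*)$, where $\Gamma$ runs over the
nonempty faces of $P$. The subspace $L_{\{1\}}$ is given by
$z_{\sigma v} = -z_v$. It can meet $T_{\Gamma \cap M}$ only if $\Gamma$ is
invariant. In that case the intersection consists of the characters $\tau$
such that
\[ \tau(\sigma u - u) = (-1)^{\hgt(u)} \;\;\;\;
\mbox{for all $u \in M_{\Gamma}$}. \]
Such a character exists if and only if the right hand side is trivial on the
kernel of $\sigma -1$, i.e., if and only if $\Gamma$ is $\sigma$-odd. The
solutions then form a coset of
$\Hom(M_{\Gamma}/(\sigma -1)M_{\Gamma}, \C^*)$. The dimension of this group is
the rank of $M_{\Gamma}^{\sigma}$, which equals $\dim \Gamma^{\sigma} + 1$.
\end{pf}

\begin{rem}
{\rm For $e=0$, Propositions \ref{existence} and \ref{faces} give back the
criterion of \cite{clarke}: a linear system of parameters of type $\rho$
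exists if and only if there is no $\sigma$-odd face with
$\dim \Gamma^{\sigma} \geq q$.}
\end{rem}

\section{Applications to nested polytopes and solvable groups}

The $h^*$-polynomial increases under inclusions of polytopes, by a theorem of
Stanley \cite{stanley93}. Since the bound \ref{defect} does not depend on the
subdivision, the polynomial of Theorem \ref{main} has the same property.

\begin{theo}
Let $Q \subset P$ be polytopes of dimension $n-1$ with a common denominator
$d$, both invariant under a group of prime order $\ell$. Then
\[ [\ell]_{t^d}^{\,(p-q)_+} \left( \varphi_P(t) - \varphi_Q(t) \right) \]
is an effective polynomial.
\label{monotone}
\end{theo}

\begin{pf}
Assign the value $0$ to the points of $\frac{1}{d}A$ which lie in $Q$, and the
value $1$ to all the others. The lower convex hull of this function defines an
invariant subdivision $\cS$ of $P$ which has $Q$ as a cell. The monomials
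lying outside the cone over $Q$ span an ideal of $R(\cS)$, and the quotient by
this ideal is $R(Q)$. By \ref{defect} and \ref{existence}, $R(\cS)$ has a
system of parameters $\theta$ of type $(p-q)_+$. Both rings have dimension
$n$, so the image of $\theta$ in $R(Q)$ is a system of parameters of the same
type. By \ref{character}, the polynomial in the statement is the graded
character of the kernel of the equivariant surjection
$R(\cS)/(\theta) \rightarrow R(Q)/(\theta)$.
\end{pf}

Fixed polytopes of lattice polytopes are in general only rational. As
Corollary \ref{inequality} allows any denominator, it can be applied
repeatedly.

\begin{dfn}
{\rm Let a finite group $K$ act by symmetries of a lattice polytope $P$. We
denote by $P^K$ the set of its fixed points in $P$, by $p_K$ the rank of the
fixed lattice $M^K$, and we put
\[ H_K(t) := (1-t^{|K|})^{p_K}\, \Ehr_{P^K}(t). \]}
\end{dfn}

Averaging over $K$ shows that $P^K$ has dimension $p_K -1$ and denominator
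$|K|$. So $H_K$ is a polynomial with nonnegative coefficients.

\begin{theo}
Let a finite solvable group $G$ act by symmetries of a lattice polytope $P$.
Choose a chain $1 = G_0 \subset G_1 \subset \cdots \subset G_m = G$, where
$G_{i-1}$ is a normal subgroup of prime index $\ell_i$ in $G_i$. Put
\[ p_i := p_{G_i}, \;\;\;\; q_i := \frac{p_{i-1} - p_i}{\ell_i -1}, \;\;\;\;
c_i(t) := \frac{1 - t^{|G_i|}}{1 - t^{|G_{i-1}|}} . \]
Then
\[ H_G(t) \prod_{i=1}^m c_i(t)^{(q_i - p_i)_+} \;\leq\;
h^*_P(t) \prod_{i=1}^m c_i(t)^{(p_i - q_i)_+}. \]
\label{solvable}
\end{theo}

\begin{pf}
The group $G_i/G_{i-1}$ acts on the lattice $M^{G_{i-1}}$ with multiplicities
$p_i$ and $q_i$. It preserves the polytope $P^{G_{i-1}}$, which has
denominator $|G_{i-1}|$, and the fixed polytope of this action is $P^{G_i}$.
By \ref{inequality},
\[ c_i^{(q_i - p_i)_+}\, H_{G_i} \leq c_i^{(p_i - q_i)_+}\, H_{G_{i-1}}. \]
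Multiplication by a polynomial with nonnegative coefficients preserves
coefficientwise inequalities. Since $H_{G_0} = h^*_P$, the claim follows by
induction on $m$.
\end{pf}

The theorem applies in particular to the cyclic group generated by a symmetry
of arbitrary order. In the following case all the correction factors
disappear.

\begin{coro}
Let $G$ be any finite group acting by symmetries of a lattice polytope $P$,
and assume that $\rho$ is a multiple of the regular representation. Then
$H_K \leq h^*_P$ for every solvable subgroup $K \subset G$, and
\[ 0 \leq \varphi_P(t;g) \leq h^*_P(t) \;\;\;\;
\mbox{for every $g \in G$}. \]
\end{coro}

\begin{pf}
We have $p_K = n/|K|$ for every subgroup $K$. Hence $p_i = q_i$ along any
chain as in \ref{solvable}, and the first claim follows. If $g$ has order $k$,
then $\det(1-tg) = (1-t^k)^{n/k}$, so that
$\varphi_P(t;g) = H_{\langle g \rangle}(t)$.
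\end{pf}

\begin{exam}
{\rm Let $B_m$ be the polytope of doubly stochastic $m \times m$ matrices. Its
lattice consists of the integer matrices all of whose row and column sums are
equal. Transposition is a symmetry of $B_m$ with
\[ p = \binom{m}{2} + 1, \;\;\;\; q = \binom{m-1}{2}, \;\;\;\; p - q = m. \]
Let $S_m(k)$ be the number of symmetric $m \times m$ matrices with nonnegative
integer entries and row sums $k$. By \ref{inequality},
\[ (1-t^2)^{\binom{m}{2}+1} \sum_{k \geq 0} S_m(k)\, t^k \;\leq\;
(1+t)^m\, h^*_{B_m}(t). \]
For $m=3$, the Ehrhart ring is generated by the six permutation matrices,
subject to one invariant cubic relation. Transposition exchanges the two
$3$-cycles and fixes the other four generators. Thus
\[ h^*_{B_3}(t) = 1+t+t^2, \;\;\;\;\;\;
\sum_{k \geq 0} S_3(k)\, t^k = \frac{1-t^3}{(1-t)^4(1-t^2)}, \]
and both sides of the inequality are equal to $(1+t)^3(1+t+t^2)$.}
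\end{exam}

\end{document}
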